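\documentclass[aps,pra,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,physics,dsfont}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\proj}[1]{|#1\rangle\langle#1|}
\newcommand{\ox}{\otimes}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\id}{\mathds{1}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\CHSH}{\langle\mathrm{CHSH}\rangle}

\begin{document}

\title{A Sharp Threshold for Classicality in Wigner's Friend Scenarios}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wigner's Friend (WF) experiments apply quantum theory to an observer. Rivlin, Engineer and Baumann recently described that observer's measurement by an infinite time average under a random broadcasting Hamiltonian. They found numerical hints that WF effects fade with size, found no violation of Local Friendliness (LF), and asked whether equilibration always enforces LF. We solve their model for a large number $N$ of qubits and a time average of any length $T$. Classicality sets in at a sharp threshold, $\ln T=N/2+O(\sqrt N)$, and we derive the exact form of the crossover. Below the threshold, superobservers with no clock violate an LF inequality with probability tending to one, although the Friends' results are objective. The violation does not shrink with $N$, and for identical Labs it can reach Tsirelson's bound. Above the threshold, every LF inequality holds up to an exponentially small error. We also answer the question for $T=\infty$. There LF holds for almost all Hamiltonians, broadcasting or not, but it fails for an explicit symmetric Hamiltonian whenever each Friend has at least seven qubits.
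\end{abstract}

\maketitle

\section{Introduction}

\noindent In a Wigner's Friend (WF) experiment~\cite{wigner,deutsch}, a Friend measures a quantum system in a sealed Lab, which Wigner describes unitarily from outside. If the Friend believes that the state has collapsed, the two predict different statistics for a later measurement on the Lab. Extended scenarios with two Labs~\cite{brukner} turn this disagreement into violations of Local Friendliness (LF) inequalities~\cite{bong}. It is natural to ask whether these effects survive when the Friend is large and her result has been copied into an environment, as in quantum Darwinism (QD)~\cite{zurek,korbicz}.

Rivlin, Engineer and Baumann~\cite{REB} studied this question by treating measurement as equilibration~\cite{schwarzhans,engineer}. Their Friend and her environment are qubits, randomly coupled to the system, and the final state of the Lab is its infinite time average. Simulations of up to 11 qubits suggested that the disagreement between Wigner and the Friend decreases with size. In the extended scenario the averaged state was separable. They expected that more general Hamiltonians would produce a competition, with small Friends retaining coherence and large Friends holding reliable records. They left open whether some range of sizes permits an LF violation, or whether equilibration always enforces LF.

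In this work we keep their Hamiltonians and ready states, and treat the length $T$ of the time average as a parameter. This describes superobservers who know the elapsed time only to within $T$. One might expect the value of $T$ to matter little, since a Lab of $N$ qubits passes to a nearly orthogonal state on the time scale $N^{-1/2}$. We prove instead that WF effects and LF violations keep a size of order one until $T\approx e^{N/2}$, and then disappear. The reason is that a large Lab is a very good clock, and it can be consulted without revealing the Friend's outcome. At any fixed $T$, enlarging the Lab therefore does not make it classical.

Imperfect clocks have been considered in this context before. Gambini, Garc\'ia-Pintos and Pullin~\cite{gambini} argued that they suppress a global observable that would distinguish unitary evolution from collapse in a spin model. Rossi and Soares-Pinto~\cite{rossi} found that the WF disagreement persists when time is kept by an imprecise quantum clock. That an internal reference system can protect coherence is a standard idea in the theory of reference frames and covariant codes~\cite{BRS,hayden,woods}. Recent LF tests with multi-qubit Friends reverse a known circuit~\cite{zeng,laux}, and any violation requires a measurement that fails to commute with the Friend's record~\cite{mordarski}. Our contribution is to show that a random measurement interaction supplies its own clock, and to find exactly how long this clock works, optimised over all measurements. To our knowledge neither fact was known.

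Section~\ref{sec:simple} defines the model and gives the threshold for one Friend. Section~\ref{sec:ext} treats LF inequalities and answers the question of Ref.~\cite{REB}. We conclude in Sec.~\ref{sec:concl}. The longer proofs are in the appendices. All results are analytical.

\section{The simple Wigner's Friend scenario}
\label{sec:simple}

\subsection{Broadcasting with a finite time window}

\noindent The Lab contains a system qubit $S$, prepared in $\sum_{ii'}\alpha_{ii'}\ketbra{i}{i'}$, and $N$ sites of fixed dimension $q\ge2$, prepared in the ready state $\ket r=\ket0^{\ox N}$. The Friend consists of $N_F$ sites and the environment of the other $N_E$. The Hamiltonian has the broadcasting form
\begin{equation}
H_L=\sum_{i=0,1}\proj i_S\ox\sum_{k=1}^N h_k^{(i)} .
\label{eq:H}
\end{equation}
The matrices $h_k^{(i)}$ act on site $k$ and are drawn independently from the Gaussian Unitary Ensemble (GUE), with density proportional to $e^{-\Tr h^2/2}$. For $q=2$ this is the model of Ref.~\cite{REB}, with the same normalisation, in which the Friend and the environment couple to $S$ but not to each other. Larger $q$ describes clusters of strongly interacting qubits. We call
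\begin{equation}
\ket{r_i(t)}=\bigotimes_{k=1}^N e^{-\mathrm{i}h_k^{(i)}t}\ket0
\end{equation}
the \emph{branch} of outcome $i$.

Wigner knows $H_L$ and may perform any measurement on the Lab. In each run the elapsed time is uniformly distributed in a window of length $T\geq1$, and his measurement cannot depend on it. Writing
\begin{equation}
\overline{f}=\frac1T\int_1^{1+T}f(t)\,dt ,
\end{equation}
he assigns the state
\begin{equation}
\rho_L=\sum_{ii'}\alpha_{ii'}\ketbra{i}{i'}\ox\overline{\ketbra{r_i}{r_{i'}}} .
\label{eq:rhoL}
\end{equation}
The window opens at $t=1$ so that the measurement has time to take place. The limit $T\to\infty$ at fixed $N$ is the pinching map used in Ref.~\cite{REB}. Almost surely it gives
\begin{equation}
\rho_L^\infty=\sum_i\alpha_{ii}\proj i\ox\bigotimes_k\varrho_k^{(i)},
\label{eq:pinched}
\end{equation}
where $\varrho_k^{(i)}$ is $\proj0$ dephased in the eigenbasis of $h_k^{(i)}$.

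Throughout, $\Ex$ is the GUE average. We write $X\simeq Y$ when $X-Y\to0$ in probability as $N\to\infty$, along an arbitrary deterministic sequence of finite window lengths $T=T_N\ge1$. The letters $K$ and $\gamma$ denote positive constants that are independent of $N$ and $T$ and may change from line to line. An important role is played by
\begin{equation}
s=\sum_{j=2}^q\frac1j ,
\end{equation}
the mean entropy of $\varrho_k^{(i)}$ in nats. For qubits, $s=1/2$.

\subsection{Objectivity of the Friend's result}

\noindent We first check that a finite window describes a completed measurement. Random broadcasting Hamiltonians are known to produce objective records~\cite{generic,engineer}. We need the following quantitative version, proved in Appendix~\ref{app:A}.

\begin{proposition}
\label{prop:obj}
(a) On any fixed set of $n$ sites there is a time-independent measurement whose probability $\varepsilon_i(t)$ of misidentifying branch $i$ obeys $\Ex\,\varepsilon_i(t)\le e^{-\gamma n}$ for all $t\ge1$.

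(b) Let $0<f<1$ and $T\ge e^{\kappa N}$ with $\kappa>fs$. On $S$ together with any fixed set of at most $fN$ sites, the mean trace distance between $\rho_L$ and $\rho_L^\infty$ is at most $Ke^{-\gamma N}$.
\end{proposition}

As in Ref.~\cite{REB}, Wigner asks the Friend for her result by making the Helstrom measurement that best distinguishes her two time-averaged conditional states. We call this a \emph{reading}. By part (a), its error probability satisfies
\begin{equation}
\Ex\,\varepsilon_F\le e^{-\gamma N_F}
\label{eq:epsF}
\end{equation}
for every $T$, including $T=\infty$. The same bound with $N_E$ holds for the error $\varepsilon_E$ of reading the environment.

This already accounts for the trend seen in Ref.~\cite{REB}. The disagreement $\Delta$ computed there concerns the question of whether the readings of Friend and environment coincide. Their Friend predicts coincidence with certainty, provided the Helstrom projectors defining her state assignment are nonzero. So $\Delta$ is the probability that exactly one reading is wrong, and
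\begin{equation}
|\varepsilon_F-\varepsilon_E|\le\Delta\le\varepsilon_F+\varepsilon_E .
\end{equation}
Thus $\Delta$ vanishes exponentially when $N_F$ and $N_E$ both grow. However, it is controlled by reading errors alone, and says nothing about interference between the outcomes.

\subsection{The lifetime of the Wigner's Friend effect}

\noindent To isolate interference, we give the Friend all of Wigner's information about the Hamiltonian, the preparation and the window. She differs from him only in believing that one outcome has occurred. Her state $\rho_L^{\rm Dec}$ is therefore Eq.~\eqref{eq:rhoL} without the terms $i\ne i'$. The largest possible difference between their predicted probabilities is
\begin{equation}
\Delta_*=\tfrac12\|\rho_L-\rho_L^{\rm Dec}\|_1=|\alpha_{01}|\,v,
\end{equation}
where the \emph{visibility} is
\begin{equation}
v=\big\|\overline{\ketbra{r_0}{r_1}}\big\|_1
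=\max_{\|U\|\le1}\big|\overline{\mel{r_1}{U}{r_0}}\big| .
\label{eq:v}
\end{equation}

The visibility depends asymptotically on only two numbers for each branch. The first is the mean energy $\mu_i=\sum_k\mel{0}{h_k^{(i)}}{0}$. The second is the entropy $\cS_i$ of $\bigotimes_k\varrho_k^{(i)}$, which has mean $sN$ and fluctuations of order $\sqrt N$. We set
\begin{equation}
\begin{gathered}
\delta=\mu_0-\mu_1,\qquad \sigma^2=(q-1)N,\\
w_i=\Phi\Big(\frac{\cS_i-\ln T}{\zeta\sqrt N}\Big).
\end{gathered}
\label{eq:w}
\end{equation}
Here $\Phi$ is the standard normal distribution function, and $\zeta>0$ is a constant defined in Appendix~\ref{app:A}. For qubits, $\zeta^2=\pi^2/18-1/3$.

\begin{theorem}
\label{thm:simple}
For every sequence of windows,
\begin{equation}
v\simeq\sqrt{w_0w_1}\;e^{-\delta^2/8\sigma^2}.
\label{eq:main1}
\end{equation}
In particular, if $T\le e^{\kappa N}$ with $\kappa<s$, then $v$ converges in distribution to $e^{-G^2/4(q-1)}$, where $G$ is a standard normal variable. If $T\ge e^{\kappa N}$ with $\kappa>s$, then $\Ex\,v\le Ke^{-\gamma N}$.
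\end{theorem}

For qubits below the threshold, the mean visibility tends to $\sqrt{2/3}$. For an equal superposition of outcomes the mean of $\Delta_*$ then tends to $1/\sqrt6\approx0.41$, while the reading error is exponentially small in $N_F$. This meets the criterion of Ref.~\cite{REB} for a true WF effect, namely a disagreement much larger than that caused by reading errors.

Theorem~\ref{thm:simple} and Proposition~\ref{prop:obj}(b) can apply at once. For $T=e^{\kappa N}$ with $0.99s<\kappa<s$, the system and any fixed $99\%$ of the sites are exponentially close to the equilibrium state~\eqref{eq:pinched}. Yet the WF effect on the whole Lab is undiminished.

The proof, in Appendices~\ref{app:B} and~\ref{app:C}, divides the energy levels of each branch according to their population. Levels with population well below $1/T$ have total weight close to $w_i$. During the window they behave like a continuous Gaussian wave packet in energy, that is, like an ideal clock. Wigner can map both branches onto the same clock, after which they differ only by the energy offset $\delta$. Levels with population well above $1/T$ are too few to keep time, and we show that no measurement can make them interfere.

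\section{Extended scenarios with two Friends}
\label{sec:ext}

\subsection{Local Friendliness with imperfect readings}

\noindent Now Charlie and Debbie each measure one qubit of a pair $\rho_{12}$, in separate Labs of $N$ sites. Alice and Bob choose settings $x,y$ and measure $\pm1$-valued observables $A_x,B_y$ on the respective Labs. The total Hamiltonian is $H_C+H_D$, and we average the joint state over the window. Each Lab's Hamiltonian is distributed as in Eq.~\eqref{eq:H}. The two may be independent, as in Ref.~\cite{REB}, or identical copies.

LF asserts that the outcomes $a,b$ of the superobservers and $c,d$ of the Friends have a joint distribution for each pair of settings. The distribution of $c,d$ must not depend on the settings, and that of $a,b$ given $c,d$ must be non-signalling. If the readings return the Friends' outcomes with probability at least $1-\varepsilon$, these assumptions imply~\cite{bong,moreno}
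\begin{align}
\CHSH&=\ev{A_0B_0}+\ev{A_0B_1}-\ev{A_1B_0}+\ev{A_1B_1}\nonumber\\
&\le2+4\varepsilon .
\label{eq:LF}
\end{align}
This holds when both $A_1$ and $B_1$ are readings, which is the protocol of Ref.~\cite{REB}. It also holds when only $A_1$ is a reading, with Bob's reading kept as a third setting. Up to relabelling, these are the inequalities $I_5$ and $I_6$ of Ref.~\cite{moreno}. Following Ref.~\cite{REB}, we identify $c$ and $d$ with the pointer values. We take $\varepsilon$ to be the larger of the two Helstrom errors. We will also use that Bell-local correlations, and hence those of separable states, obey all LF inequalities~\cite{bong}.

\subsection{The threshold for Local Friendliness}

\noindent The relevant visibility now involves only local operators:
\begin{equation}
v_{CD}=\max_{\|U\|,\|V\|\le1}
\Big|\overline{\mel{r_1^C}{U}{r_0^C}\mel{r_0^D}{V}{r_1^D}}\Big| .
\label{eq:vCD}
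\end{equation}

\begin{theorem}
\label{thm:ext}
(a) For every sequence of windows,
\begin{equation}
v_{CD}\simeq\sqrt{w_0^Cw_1^Cw_0^Dw_1^D}\;e^{-(\delta_C-\delta_D)^2/16\sigma^2}.
\label{eq:main2}
\end{equation}

(b) Let $\rho_{12}$ be the singlet. With $A_1$ and $B_1$ both readings, Alice and Bob can achieve
\begin{equation}
\CHSH\ge2+\frac{v_{CD}^2}{1+v_{CD}}-8\varepsilon .
\label{eq:both}
\end{equation}
With only $A_1$ a reading, they can achieve
\begin{equation}
\CHSH\ge2\sqrt{1+v_{CD}^2}-4\varepsilon .
\label{eq:one}
\end{equation}

(c) Let $T\ge e^{\kappa N}$ with $\kappa>s$. There is a number $\eta$, depending only on $H_C$ and $T$, with $\Ex\,\eta\le Ke^{-\gamma N}$ and the following property. For every $\rho_{12}$, a single separable state reproduces every probability $P(a,b|x,y)$, for all local measurements, to within $\eta$.
\end{theorem}

Parts (a) and (c) are proved in Appendix~\ref{app:C}.

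\begin{proof}[Proof of (b)]
By convexity, the maximum in Eq.~\eqref{eq:vCD} is attained at unitaries $U$ and $V$. On the two Labs define
\begin{align*}
Z_A&=\sigma_z\ox\id, & X_A&=\ketbra{1}{0}\ox U+\text{h.c.},\\
Z_B&=-\sigma_z\ox\id, & X_B&=\ketbra{0}{1}\ox V+\text{h.c.}
\end{align*}
The sign of $Z_B$ only fixes the names of Debbie's outcomes. On each side $X$ and $Z$ anticommute and square to $\id$. The state at time $t$ is
\[
\big(\ket{0,r_0^C}\ket{1,r_1^D}-\ket{1,r_1^C}\ket{0,r_0^D}\big)/\sqrt2 .
\]
Hence $\ev{Z_AZ_B}=1$ and $\ev{X_AZ_B}=\ev{Z_AX_B}=0$. A suitable phase of $U$ gives $\ev{X_AX_B}=v_{CD}$.

For Eq.~\eqref{eq:both}, start with $A_1=Z_A$, $B_1=Z_B$ and
\begin{align*}
A_0&=Z_A\cos\theta+X_A\sin\theta,\\
B_0&=-Z_B\cos\theta+X_B\sin\theta .
\end{align*}
Then $\CHSH=1+2\cos\theta-\cos^2\theta+v_{CD}\sin^2\theta$. At $\cos\theta=1/(1+v_{CD})$ this equals $2+v_{CD}^2/(1+v_{CD})$.

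For Eq.~\eqref{eq:one}, keep $A_1$ and $B_0$, and take $A_0=X_A$ and $B_1=Z_B\cos\theta+X_B\sin\theta$. Then $\CHSH=2\cos\theta+2v_{CD}\sin\theta$, whose maximum is $2\sqrt{1+v_{CD}^2}$.

Finally, replace $A_1=Z_A$ by the actual reading. The reading commutes with $Z_A$ and disagrees with it with probability at most $\varepsilon$. So each of the two affected correlators changes by at most $2\varepsilon$. For Eq.~\eqref{eq:both}, do the same with $B_1$.
\end{proof}

Suppose that $\ln T\le sN+O(\sqrt N)$ and that the Friends grow with $N$, however slowly. Then $\varepsilon\simeq0$ by Eq.~\eqref{eq:epsF}, while $v_{CD}$ stays bounded away from zero in probability. \emph{The LF inequality~\eqref{eq:LF} is therefore violated with probability tending to one.}

For independent qubit Labs and $T\le e^{\kappa N}$ with $\kappa<1/2$, the visibility $v_{CD}$ tends in distribution to $e^{-G^2/4}$. By convexity, the limiting means of the right-hand sides of Eqs.~\eqref{eq:both} and~\eqref{eq:one} exceed $2.36$ and $2.58$. For identical Labs $\delta_C=\delta_D$, so the limits are $5/2$ and $2\sqrt2$. The latter is the largest value that quantum theory allows.

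The violation does not rely on the Labs being synchronised. If their elapsed times are independent, the average in Eq.~\eqref{eq:vCD} factorises. Part (b) then holds with the product of two visibilities from Theorem~\ref{thm:simple}.

\subsection{Infinite windows and general Hamiltonians}

\noindent The question of Ref.~\cite{REB} was posed for $T=\infty$, with Hamiltonians that need not be of broadcasting form. In that limit the answer is elementary, and is decided by the spectra.

\begin{theorem}
\label{thm:inf}
Let the joint state be pinched with respect to $H_C+H_D$.

(a) Consider finite-dimensional Labs and any $H_D$. For Lebesgue-almost every Hermitian $H_C$, every initial state gives a separable pinched state. All LF inequalities then hold.

(b) Let both Labs consist of qubits, with
\begin{equation}
H_L=\sum_{k=1}^N g_k\big(\sigma_z^{(k)}+\sigma_z^{S}\sigma_x^{(k)}\big),
\label{eq:sym}
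\end{equation}
where the $2N$ couplings of the two Labs are rationally independent. If each Friend has $N_F$ qubits, a suitable $\rho_{12}$ gives
\begin{equation}
\CHSH=2\sqrt2\,(1-\varepsilon)^2
\end{equation}
with $A_1$ and $B_1$ both readings. This violates Eq.~\eqref{eq:LF} for all $N_F\ge7$ and all $N_E$, and tends to $2\sqrt2$ as $N_F\to\infty$.
\end{theorem}

\begin{proof}
(a) Outside a null set, $H_C$ is nondegenerate and none of its nonzero energy differences is an energy difference of $H_D$. Each eigenprojector of $H_C+H_D$ then has the form $\proj m\ox\Pi$, with $\ket m$ an eigenvector of $H_C$. The pinched state has the form $\sum_m\proj m\ox\tau_m$ with $\tau_m\ge0$, which is separable.

(b) The energies of one Lab are $\sqrt2\sum_k\pm g_k$. The total energy determines all $2N$ signs, so the pinching is a product of local pinchings. The observable $\sigma_x^S\prod_k\sigma_z^{(k)}$ commutes with $H_L$ and acts as $\sigma_x^S$ when the sites are in the ready state. We use it as $A_0$ and as $B_0$.

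Given outcome $i$, the pinched sites are in a product state with Bloch vectors $((-1)^i/2,0,1/2)$. The unitary $\prod_k\sigma_z^{(k)}$ exchanges the two conditional states. So the Helstrom measurement, with ties decided by a fair coin, has the same error $\varepsilon$ for both. Since $\sigma_z^S$ is conserved and commutes with the reading, the reading is equivalent to measuring $(1-2\varepsilon)\sigma_z$ on the incoming qubit.

Choose a maximally entangled $\rho_{12}$ with
\[
\ev{\sigma_x\sigma_x}=\ev{\sigma_x\sigma_z}=-\ev{\sigma_z\sigma_x}=\ev{\sigma_z\sigma_z}=1/\sqrt2 .
\]
Then $\CHSH=[1+(1-2\varepsilon)]^2/\sqrt2$, as claimed. Measuring $\sigma_x$ on one site gives the wrong outcome with probability $1/4$. Majority voting shows that $\varepsilon\to0$, and that for $N_F\ge7$
\[
\varepsilon\le4^{-7}\sum_{n=4}^7\binom7n3^{7-n}=\frac{289}{4096}<0.071 .
\]
In that case $\CHSH>2.44$, whereas $2+4\varepsilon<2.29$.
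\end{proof}

By part (a), leaving the broadcasting family does not generically open any range of sizes with LF violations. By part (b), equilibration still does not guarantee LF. The example is a noiseless subsystem~\cite{KLV}, and it relies on the degeneracies that Ref.~\cite{REB} explicitly set aside. Theorem~\ref{thm:ext} needs no degeneracy or fine-tuning. Table~\ref{tab} collects the different regimes.

\begin{table*}
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|}
\hline
\textbf{Window} & \textbf{Hamiltonians} & \textbf{Local Friendliness}\\\hline
$1\le T\le e^{\kappa N}$, $\kappa<s$ & GUE broadcasting & Violated by an amount of order one\\\hline
$\ln T=sN+O(\sqrt N)$ & GUE broadcasting & Violated, with the visibility of Eq.~\eqref{eq:main2}\\\hline
$T\ge e^{\kappa N}$, $\kappa>s$ & GUE broadcasting & Holds up to an exponentially small error\\\hline
$T=\infty$ & Almost all, of any form & Holds exactly at every size\\\hline
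$T=\infty$ & Eq.~\eqref{eq:sym} & Violated for all $N_F\ge7$\\\hline
\end{tabular}
\caption{Regimes of the extended scenario. The first three rows hold with probability tending to one as the Labs and Friends grow. For qubits, $s=1/2$.}
\label{tab}
\end{table*}

\section{Conclusions and Outlook}
\label{sec:concl}

\noindent In the random broadcasting model, objectivity and the loss of WF effects occur on very different time scales. A large Friend holds an objective record after a time of order one. Interference between her outcomes remains accessible until the uncertainty in the elapsed time reaches $e^{sN+O(\sqrt N)}$, and so do LF violations. The limits $N\to\infty$ and $T\to\infty$ do not commute, and the classical behaviour found in Ref.~\cite{REB} belongs to the order in which $T\to\infty$ comes first.

For a given long window, coherence and reliable records do not compete. In the qubit model the first asymptotically requires $N\gtrsim2\ln T$ and the second requires $N_F\gg1$. Both favour large Labs.

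These results have limits. The threshold theorems are asymptotic, and they assume a pure ready state and no interactions between sites. The visibilities are optimal, but we have not shown that the CHSH values are, except where they reach $2\sqrt2$. As in Ref.~\cite{REB}, the superobservers have unrestricted control, and we make no claim about the complexity of their measurements. It remains open whether a similar threshold holds for thermal ready states or for Labs with local interactions.

\onecolumngrid
\appendix

\section{Details of the random model}
\label{app:A}

\subsection{Properties of one branch}

\noindent List the eigenvalues $e_1,\dots,e_q$ of one GUE matrix $h$ in uniformly random order, and let $u_j$ be the population of the $j$th eigenvector in $\ket0$. By unitary invariance, $u$ is uniform on the probability simplex and independent of the eigenvalues. The eigenvalues have joint density proportional to $\prod_{j<l}(e_j-e_l)^2e^{-\sum_je_j^2/2}$~\cite{mehta}. With a choice of phases, a branch is
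\begin{equation}
\ket{r(t)}=\sum_{\bj}\sqrt{p_\bj}\,e^{-\mathrm{i}E_\bj t}\ket\bj,\qquad
p_\bj=\prod_ku_{k,j_k},\qquad E_\bj=\sum_ke_{k,j_k},
\end{equation}
where $\bj\in\{1,\dots,q\}^N$. We omit the branch label when it is not needed. We use three facts.

\emph{Energy differences.} For $j\neq l$, the density of $e_j-e_l$ is an even polynomial times a Gaussian. It is therefore bounded, and its characteristic function $\psi$ is real and integrable, with
\begin{equation}
|\psi(\tau)|\le1-\gamma\min(\tau^2,1).
\label{eq:psi}
\end{equation}
Put $\chi(\nu)=\overline{e^{-\mathrm{i}\nu t}}$, so that $\int|\chi(\nu)|^2d\nu=2\pi/T$. For $\bj\ne\bl$, the difference $E_\bj-E_\bl$ is a sum of independent terms, at least one of which has the bounded density above. Hence, for every real $a$, and also conditionally on the populations,
\begin{equation}
\Ex\,|\chi(E_\bj-E_\bl+a)|^2\le K/T .
\label{eq:sinc}
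\end{equation}

\emph{Populations.} Draw $u$, and then draw $j$ with probability $u_j$. The resulting $u_j$ has the distribution $\mathrm{Beta}(2,q-1)$. Its mean is $\beta=\Ex\sum_ju_j^2=2/(q+1)$, the mean of $-\ln u_j$ is $s$, and the mean of $1/u_j$ is finite. Under this joint law, $-\ln p_\bj$ is a sum of independent, identically distributed, nonnegative terms. For a branch restricted to at most $fN$ sites, Chernoff's bound therefore gives
\begin{equation}
\Ex\sum_{\bj:\,p_\bj<e^{-\kappa'N}}p_\bj\le e^{-\gamma N}
\qquad(0<f\le1,\ \kappa'>fs).
\label{eq:chernoff}
\end{equation}

\emph{Covariances.} Fix $h$ and draw $j$ with probability $u_j$. The variance of $e_j$ is $\mel{0}{h^2}{0}-\mel{0}{h}{0}^2$, which has GUE mean $q-1$. The covariance of $e_j$ and $-\ln u_j$ has GUE mean zero, because it is linear in the eigenvalues, which are centred and independent of $u$. We define $\zeta^2$ as the GUE mean of the variance of $-\ln u_j$. For qubits,
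\[
\zeta^2=\int_0^1u(1-u)\ln^2\frac{u}{1-u}\,du=\frac{\pi^2}{18}-\frac13 .
\]
The third absolute moments of $e_j$ and $\ln u_j$ have finite GUE means.

\subsection{Proof of Proposition~\ref{prop:obj}}

\noindent (a) On site $k$, measure the POVM $(\id\pm O_k)/2$ with $O_k=\varrho_k^{(0)}-\varrho_k^{(1)}$, and take a majority vote. Fix $t\ge1$ and consider branch $0$. Under the joint law of Hamiltonians and outcomes, the votes are independent and identically distributed. To find their mean, let $\rho_k(t)$ be the state of site $k$ in this branch. We have
\[
\Ex\Tr[\varrho_k^{(0)}\rho_k(t)]=\beta,\qquad
\Ex\,\varrho_k^{(1)}=\frac{\id+\proj0}{q+1},\qquad
\Ex\mel{0}{\rho_k(t)}{0}=\beta+(1-\beta)\psi(t).
\]
The middle identity follows from the second moment of a Haar-random vector. Since the branches are independent, the mean vote is
\[
\beta-\frac{1+\beta+(1-\beta)\psi(t)}{q+1}=\frac{q-1}{(q+1)^2}\,[1-\psi(t)] .
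\]
By Eq.~\eqref{eq:psi}, this is bounded below by a positive constant for $t\ge1$. Hoeffding's inequality gives the claim. Branch $1$ is symmetric.

(b) If a measurement distinguishes two pure states with errors $\varepsilon_0$ and $\varepsilon_1$, their overlap is at most $\sqrt{\varepsilon_0}+\sqrt{\varepsilon_1}$ in modulus. Applying (a) to the discarded sites, of which there are at least $(1-f)N$, shows that the blocks $i\neq i'$ have exponentially small mean trace norm.

For a diagonal block, fix $\kappa'\in(fs,\kappa)$. On the retained sites, let $P$ project onto the levels with $p_\bj\ge e^{-\kappa'N}$, and let $\omega$ be the weight of the other levels. Compressing by $P$ changes each of the two states by at most $2\sqrt\omega$ in trace norm. This is exponentially small on average, by Eq.~\eqref{eq:chernoff}. The difference of the compressed states has rank at most $e^{\kappa'N}$, zero diagonal, and off-diagonal entries $\sqrt{p_\bj p_\bl}\,\chi(E_\bj-E_\bl)$. By Eq.~\eqref{eq:sinc} and $\|A\|_1\le\sqrt{\operatorname{rank}A}\,\|A\|_2$, its mean trace norm is at most $(Ke^{\kappa'N}/T)^{1/2}$, which is also exponentially small. \qed

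\section{The Lab as a clock}
\label{app:B}

\noindent Given $\lambda>0$, split the levels of a branch into an unresolved set, a resolved set and a remainder:
\begin{equation}
\cU=\{\bj:p_\bj\le e^{-\lambda}/T\},\qquad
\cR=\{\bj:p_\bj\ge e^{\lambda}/T\},\qquad
\cM=(\cU\cup\cR)^c .
\end{equation}
These sets depend only on the populations, and $|\cR|\le Te^{-\lambda}$. We write $P_\cU$ for the projector onto the levels in $\cU$ and $p(\cU)$ for their weight, and likewise for the other sets. Unless stated otherwise, $\lambda=N^{1/4}$. For a scalar or vector function of time, we put $\|\xi\|_T=\big(\overline{\|\xi(t)\|^2}\big)^{1/2}$.

\subsection{Unresolved levels}

\noindent We first show that the return amplitude of the unresolved levels is Gaussian over the entire window. The Fourier second-moment estimate is of the kind used for random number partitioning~\cite{BCP}.

\begin{lemma}
\label{lem:return}
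Let $\varphi(\tau)=\sum_{\bj\in\cU}p_\bj e^{-\mathrm{i}(E_\bj-\mu)\tau}$. Then $p(\cU)\simeq w$, $p(\cM)\simeq0$, and
\begin{equation}
I:=\sigma\int_{-T}^{T}\big|\varphi(\tau)-p(\cU)e^{-\sigma^2\tau^2/2}\big|^2d\tau\simeq0 .
\end{equation}
\end{lemma}

\begin{proof}
Realise all $N$ on one infinite sequence of sites. Fix the Hamiltonians, draw $\bj$ from $p$, and set
\[
X=\frac{E_\bj-\mu}{\sigma},\qquad Y=\frac{-\ln p_\bj-\cS}{\zeta\sqrt N}.
\]
The pair $(X,Y)$ is a sum of $N$ independent centred vectors. By Appendix~\ref{app:A} and the strong law of large numbers, almost surely its covariance matrix tends to the identity and the sum of the third absolute moments is $O(N^{-1/2})$. By Lyapunov's theorem, $(X,Y)$ converges in distribution to two independent standard normal variables. Hence almost surely, for every real $a$,
\begin{equation}
\sup_z\Big|\sum_{\bj:\,Y\ge z}p_\bj e^{-\mathrm{i}aX}-\Phi(-z)e^{-a^2/2}\Big|\to0 .
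\label{eq:clt}
\end{equation}
The convergence is uniform in $z$ because any sequence of $z$ has a subsequence converging in $[-\infty,\infty]$, and the limit law gives no weight to a line $Y=z$.

The boundaries of $\cU$ and $\cR$ lie at $Y=(\ln T\pm\lambda-\cS)/(\zeta\sqrt N)$. Since $\lambda/\sqrt N\to0$, the case $a=0$ proves the first two claims. Equation~\eqref{eq:clt} also gives $\varphi(a/\sigma)-p(\cU)e^{-a^2/2}\to0$. By bounded convergence, the range $|\tau|\le L/\sigma$ contributes $o(1)$ to $I$ for each fixed $L$.

For the remaining range, average $|\varphi(\tau)|^2$ over the eigenvalues at fixed populations. The result is $\sum_{\bj,\bl\in\cU}p_\bj p_\bl\,\psi(\tau)^{d(\bj,\bl)}$, where $d$ is the Hamming distance. The terms with $\bj=\bl$ sum to at most $e^{-\lambda}/T$. In the other terms, take absolute values, drop the restriction to $\cU$, and average over the populations site by site. This gives
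\begin{equation}
\Ex|\varphi(\tau)|^2\le\frac{e^{-\lambda}}T+\Big\{\big[\beta+(1-\beta)|\psi(\tau)|\big]^N-\beta^N\Big\} .
\end{equation}
By Eq.~\eqref{eq:psi}, the term in braces is at most $e^{-\gamma N\tau^2}$ for $|\tau|\le1$. By the mean value theorem, it is at most $N|\psi(\tau)|e^{-\gamma(N-1)}$ for $|\tau|\ge1$. Since $\psi$ is integrable,
\[
\Ex\,\sigma\int_{L/\sigma\le|\tau|\le T}|\varphi|^2d\tau
\le2\sigma e^{-\lambda}+\int_{|a|\ge L}e^{-\gamma a^2}da+K\sigma Ne^{-\gamma N}.
\]
The corresponding integral for the Gaussian term is at most $\int_{|a|\ge L}e^{-a^2}da$. Apply Markov's inequality, and let first $N$ and then $L$ tend to infinity.
\end{proof}

The \emph{ideal clock} with mean energy $\mu$ is the family of unit vectors $\ket{g_\mu(t)}\in L^2(\mathbb R)$ with wave functions
\begin{equation}
g_\mu(t;E)=(2\pi\sigma^2)^{-1/4}\,e^{-(E-\mu)^2/4\sigma^2}\,e^{-\mathrm{i}Et}.
\end{equation}
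We now convert the unresolved part of a branch into this clock. The last step is the standard argument behind Uhlmann's theorem. It uses the Powers--St\o rmer inequality $\|\sqrt A-\sqrt B\|_2^2\le\|A-B\|_1$ for positive trace-class operators~\cite{PS}.

\begin{lemma}
\label{lem:clock}
There is a time-independent operator $J$ from the Hilbert space of the sites to $L^2(\mathbb R)$, with $\|J\|\le1$, such that
\[
\|Jr-\sqrt w\,g_\mu\|_T\simeq0,\qquad \|P_\cU r-\sqrt w\,J^\dagger g_\mu\|_T\simeq0 .
\]
\end{lemma}

\begin{proof}
On $L^2([1,1+T],dt/T)$ define
\[
\Lambda f=\overline{f(t)P_\cU\ket{r(t)}},\qquad \Omega f=\sqrt{p(\cU)}\;\overline{f(t)\ket{g_\mu(t)}} .
\]
The operators $\Lambda^\dagger\Lambda$ and $\Omega^\dagger\Omega$ both have trace $p(\cU)$. With $\tau=t-t'$, their kernels at $(t',t)$ are $e^{-\mathrm{i}\mu\tau}\varphi(\tau)$ and $e^{-\mathrm{i}\mu\tau}p(\cU)e^{-\sigma^2\tau^2/2}$. So $D=\Omega^\dagger\Omega-\Lambda^\dagger\Lambda$ satisfies $\Tr D=0$ and $\|D\|_2^2\le I/(\sigma T)$.

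Fix $\ell\in(0,1)$ and cut the window into $m=\lceil\sigma T/\ell\rceil\le2\sigma T/\ell$ equal intervals. Let $Q$ be the rank-$m$ projector onto functions that are proportional to $e^{\mathrm{i}\mu t}$ on each interval, and put $Q^\perp=\id-Q$. Each interval has length at most $\ell/\sigma$, so $\Tr(Q\Omega^\dagger\Omega)\ge p(\cU)e^{-\ell^2/2}$. Thus $\Tr(Q^\perp\Omega^\dagger\Omega)\le\ell^2/2$. Using $\Tr D=0$,
\[
\|Q^\perp DQ^\perp\|_1\le\Tr(Q^\perp\Omega^\dagger\Omega)+\Tr(Q^\perp\Lambda^\dagger\Lambda)
=2\Tr(Q^\perp\Omega^\dagger\Omega)+\Tr(QD)\le\ell^2+\sqrt m\,\|D\|_2 .
\]
Each of $QD$ and $Q^\perp DQ$ has trace norm at most $\sqrt m\,\|D\|_2$. Therefore $\|D\|_1\le\ell^2+3\sqrt{2I/\ell}$. Since $\ell$ is arbitrary, Lemma~\ref{lem:return} gives $\|D\|_1\simeq0$.

Take polar decompositions $\Lambda=W_\Lambda|\Lambda|$ and $\Omega=W_\Omega|\Omega|$, and set $J=W_\Omega W_\Lambda^\dagger$. Then $J=JP_\cU$, and
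\[
J\Lambda-\Omega=W_\Omega(|\Lambda|-|\Omega|),\qquad
\Lambda-J^\dagger\Omega=W_\Lambda(|\Lambda|-|\Omega|).
\]
Both operators have Hilbert--Schmidt norm at most $\|D\|_1^{1/2}$. The Hilbert--Schmidt norm of a map $f\mapsto\overline{f\xi}$ is $\|\xi\|_T$. Together with $p(\cU)\simeq w$, this proves the lemma.
\end{proof}

\subsection{Resolved levels}

\noindent The next lemma shows that the resolved levels of one branch cannot be made to follow even a few sites of the other branch. It holds uniformly over operators $U$, which may depend on all the Hamiltonians.

\begin{lemma}
\label{lem:resolved}
For any $\lambda>0$, let $\cR$ be the resolved set of branch $1$. Then
\[
\Ex\max_{\|U\|\le1}\big\|\mel{r_0}{UP_\cR}{r_1}\big\|_T^2\le Ke^{-\gamma\min(\lambda,N)} .
\]
The same holds with the branches exchanged.
\end{lemma}

\begin{proof}
For $n\le N$, let
\[
\Pi(t)=\sum_{\bj,\bl}\sqrt{p_\bj p_\bl}\,e^{-\mathrm{i}(E_\bj-E_\bl)t}\ketbra{\bj}{\bl}
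\]
be the projector onto the state of the first $n$ sites in branch $0$. Put $\ket{\xi(t)}=UP_\cR\ket{r_1(t)}$. Since $\proj{r_0(t)}\le\Pi(t)\ox\id$, it suffices to bound $\overline{\mel{\xi}{\Pi\ox\id}{\xi}}$.

The terms with $\bj=\bl$ contribute at most $\max_\bj p_\bj$. This has mean $(\Ex\max_ju_j)^n\le e^{-\gamma n}$.

A term with $\bj\ne\bl$ contributes at most $\|A_\nu\|_1$ in modulus, whatever $U$ is, where
\[
A_\nu=\overline{e^{-\mathrm{i}\nu t}P_\cR\proj{r_1(t)}P_\cR},\qquad\nu=E_\bj-E_\bl .
\]
Let primes denote the populations and energies of branch $1$. Then
\[
\|A_\nu\|_1^2\le|\cR|\,\|A_\nu\|_2^2
=|\cR|\sum_{\mathbf a,\mathbf b\in\cR}p'_{\mathbf a}p'_{\mathbf b}\,
|\chi(\nu+E'_{\mathbf a}-E'_{\mathbf b})|^2 .
\]
The frequency $\nu$ is independent of branch $1$. Equation~\eqref{eq:sinc} and $|\cR|\le Te^{-\lambda}$ therefore give $\Ex\|A_\nu\|_1\le Ke^{-\lambda/2}$. There are fewer than $q^{2n}$ such terms, so the total is at most $e^{-\gamma n}+Kq^{2n}e^{-\lambda/2}$. Now take $n=\min(N,\lfloor\lambda/(8\ln q)\rfloor)$.
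\end{proof}

\section{Proofs of the threshold theorems}
\label{app:C}

\subsection{Reduction to ideal clocks}

\noindent For one Lab, consider two sets of functions of time, all bounded by one in modulus:
\begin{equation}
\mathcal F=\{\mel{r_1}{U}{r_0}:\|U\|\le1\},\qquad
\mathcal G=\{\sqrt{w_0w_1}\mel{g_{\mu_1}}{U'}{g_{\mu_0}}:\|U'\|\le1\}.
\end{equation}

\begin{lemma}
\label{lem:replace}
The Hausdorff distance between $\mathcal F$ and $\mathcal G$ in the norm $\|\cdot\|_T$ tends to zero in probability.
\end{lemma}

\begin{proof}
Let $J_0,J_1$ be the operators of Lemma~\ref{lem:clock} for the two branches. Given $U'$, take $U=J_1^\dagger U'J_0$. By the first estimate of that lemma, the two functions are close, uniformly in $U'$.

Conversely, given $U$, write
\[
U=P_{\cU_1}UP_{\cU_0}+U(P_{\cR_0}+P_{\cM_0})+(P_{\cR_1}+P_{\cM_1})UP_{\cU_0}.
\]
The terms containing $P_{\cM_i}$ contribute at most $\sqrt{p(\cM_i)}\simeq0$ to $\mel{r_1}{U}{r_0}$. The terms containing $P_{\cR_i}$ vanish in $\|\cdot\|_T$ by Lemma~\ref{lem:resolved}. By the second estimate of Lemma~\ref{lem:clock}, the first term is close to the element of $\mathcal G$ with $U'=J_1UJ_0^\dagger$. All these bounds are uniform in $U$.
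\end{proof}

\begin{lemma}
\label{lem:ideal}
For all $t$, $\braket{g_{\mu_1}(t)}{g_{\mu_0}(t)}=e^{-\delta^2/8\sigma^2}$. Moreover,
\[
e^{-\delta^2/8\sigma^2}\le\big\|\overline{\ketbra{g_{\mu_0}}{g_{\mu_1}}}\big\|_1
\le e^{-\delta^2/8\sigma^2}+\frac{|\delta|}{2\sigma^2T}.
\]
\end{lemma}

\begin{proof}
The overlap is a Gaussian integral, and the lower bound follows by taking the trace. For the upper bound, put $\bar\mu=(\mu_0+\mu_1)/2$. For complex $z$, let $\Gamma(z)$ be the rank-one operator with kernel
\[
g_{\bar\mu}(0;E)\,g_{\bar\mu}(0;E')\,e^{-\mathrm{i}(E-E')z}.
\]
It is an entire trace-class function of $z$, with $\|\Gamma(t+\mathrm{i}y)\|_1=e^{2\sigma^2y^2}$. Comparing kernels gives
\[
\ketbra{g_{\mu_0}(t)}{g_{\mu_1}(t)}=e^{-\delta^2/8\sigma^2}\,\Gamma(t+\mathrm{i}y_0),\qquad y_0=\delta/4\sigma^2 .
\]
By Cauchy's theorem, we may move the time integral to the real axis, where $\|\Gamma\|_1=1$. Each of the two vertical sides of the contour contributes at most $|y_0|e^{\delta^2/8\sigma^2}$ in trace norm. Multiplying by $e^{-\delta^2/8\sigma^2}/T$ gives the bound.
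\end{proof}

\subsection{The visibility formulas}

\noindent By Eq.~\eqref{eq:v}, $v$ is the largest modulus of the time average of a function in $\mathcal F$. By Lemma~\ref{lem:replace}, we may replace $\mathcal F$ with $\mathcal G$. The offset $\delta$ is a centred normal variable with variance $2N$, so $|\delta|/(\sigma^2T)\simeq0$. Lemma~\ref{lem:ideal} then proves Eq.~\eqref{eq:main1}. If $T\le e^{\kappa N}$ with $\kappa<s$, the law of large numbers for $\cS_i$ gives $w_i\simeq1$. Writing $\delta=\sqrt{2N}\,G$ gives the limiting distribution in Theorem~\ref{thm:simple}.

For Eq.~\eqref{eq:main2}, apply Lemma~\ref{lem:replace} in each Lab. This requires no independence between the Labs. Debbie's factor in Eq.~\eqref{eq:vCD} is the complex conjugate of an element of her set $\mathcal F$, and all the functions are bounded by one. Hence
\[
v_{CD}\simeq\sqrt{w_0^Cw_1^Cw_0^Dw_1^D}\;v_{\rm id},\qquad
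v_{\rm id}=\sup_{\|U'\|,\|V'\|\le1}
\Big|\overline{\mel{g_{\mu_1^C}}{U'}{g_{\mu_0^C}}\mel{g_{\mu_0^D}}{V'}{g_{\mu_1^D}}}\Big| .
\]

To bound $v_{\rm id}$ from above, allow any joint contraction in place of $U'\ox V'$. In the coordinates $E_\pm=E_C\pm E_D$, a product of two ideal clocks is an ideal clock of variance $2\sigma^2$ in $E_+$, times a time-independent unit vector in $E_-$. The mean values of $E_+$ in the two products differ by $\delta_C-\delta_D$. Lemma~\ref{lem:ideal} gives
\[
v_{\rm id}\le e^{-(\delta_C-\delta_D)^2/16\sigma^2}+\frac{|\delta_C-\delta_D|}{4\sigma^2T},
\]
and the last term tends to zero in probability.

Local operators attain this bound. Let $\Theta_a$ translate the energy by $a$, so that $\Theta_a\ket{g_\mu(t)}=e^{\mathrm{i}at}\ket{g_{\mu+a}(t)}$. For $U'=\Theta_{-a}$ and $V'=\Theta_a$, the time-dependent phases cancel, leaving
\[
e^{-(\delta_C-a)^2/8\sigma^2}\,e^{-(\delta_D-a)^2/8\sigma^2}.
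\]
At $a=(\delta_C+\delta_D)/2$ this equals $e^{-(\delta_C-\delta_D)^2/16\sigma^2}$. This proves Theorem~\ref{thm:ext}(a).

\subsection{Above the threshold}

\noindent Let $T\ge e^{\kappa N}$ with $\kappa>s$, and define
\[
\eta=\max_{\|U\|\le1}\overline{|\mel{r_0}{U}{r_1}|} .
\]
Choose $\lambda=(\kappa-s)N/2$. Every level outside $\cR$ then has $p_\bj<e^{-(\kappa+s)N/2}$, so Eq.~\eqref{eq:chernoff} gives $\Ex\,p(\cR^c)\le e^{-\gamma N}$. These levels contribute at most $\sqrt{p(\cR^c)}$ to $\eta$, and Lemma~\ref{lem:resolved} bounds the rest. Hence $\Ex\,\eta\le Ke^{-\gamma N}$. Since $v\le\eta$, this completes the proof of Theorem~\ref{thm:simple}.

For Theorem~\ref{thm:ext}(c), take the $\eta$ of Charlie's Lab. Dephase the first qubit of $\rho_{12}$ in the pointer basis, evolve both Labs, and average over the window. The dephased state is separable, and local evolution and mixing preserve separability.

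At time $t$, a POVM element $M$ of Alice acts on the incoming qubit as the $2\times2$ matrix with entries $\mel{i,r_i(t)}{M}{i',r_{i'}(t)}$. Dephasing that qubit amounts to deleting the off-diagonal part of this matrix. That part has operator norm $|\mel{r_0(t)}{M_{01}}{r_1(t)}|$, where $M_{01}=\mel{0}{M}{1}_S$ is a time-independent contraction. Bob's POVM element has norm at most one. After time averaging, every joint probability therefore changes by at most $\eta$. \qed

\end{document}
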